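\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\sgn}{\mathrm{sgn}}

\numberwithin{equation}{section}

\begin{document}

\title{A Sharp Bound for the Cheeger Constant of Conformal Spheres in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in all sufficiently high dimensions the round metric has the largest Cheeger constant among the conformal metrics of the same volume on $S^n$, and that it is the only maximizer up to M\"obius transformations. This is the $L^1$ counterpart of the eigenvalue inequalities of Hersch and of El Soufi and Ilias. The main tool is an estimate for the boundary area of lunes that contain exactly half of the volume. In every dimension $n\ge 2$, the same tool shows that a conformal metric whose volume density is $L^1$-close to the round one can be bisected by a hypersurface no larger than the equator. The global inequality in low dimensions is left open.
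\end{abstract}

\section{Introduction}

Many quantities that measure how well a manifold is connected are bounded from above once the conformal class and the volume are fixed. Examples are the first eigenvalue of the Laplacian (\cite{Hersch}, \cite{LiYau}, \cite{EI}), the first eigenvalue of the $p$-Laplacian (\cite{Matei}), and the least area of a hypersurface that cuts the volume in half (\cite{GL}). For the Laplacian the best bound on the sphere is known, and it is attained by the round metric. In this paper we study the best bound for the Cheeger constant
\[
h(g)=\inf_{D}\frac{\Area_g(\partial D)}{\min\{\Vol_g(D),\Vol_g(S^n\setminus D)\}}.
\]
Here $D\subset S^n$ runs over the open sets with Lipschitz boundary; smooth sets give the same infimum.

Let $n\geq 2$, let $g_0$ be the metric of the unit sphere $S^n\subset\R^{n+1}$, and let $d\omega$ be its volume form, normalized so that $\int d\omega=1$. We consider the metrics
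\begin{equation}\label{metric}
g=\rho^{2/n}g_0,\qquad \rho\in C^\infty(S^n),\qquad \rho>0,\qquad \int_{S^n}\rho\, d\omega=1.
\end{equation}
By the isoperimetric inequality, the Cheeger constant of $g_0$ is attained by a hemisphere, so that
\[
h_n:=h(g_0)=\frac{2|S^{n-1}|}{|S^n|}\sim\sqrt{\frac{2n}{\pi}}.
\]
There is a noncompact family of metrics \eqref{metric} with the same Cheeger constant. Indeed, the pullback of $g_0$ by a M\"obius transformation has density
\begin{equation}\label{Jz}
J_z(x)=\Big(\frac{1-|z|^2}{|x-z|^2}\Big)^n
\end{equation}
for some $z\in\R^{n+1}$ with $|z|<1$. We call these metrics {\it round}.

Hersch \cite{Hersch} for $n=2$, and El Soufi and Ilias \cite{EI} for $n\ge3$, proved that $\lambda_1(g)\le n=\lambda_1(g_0)$ for all metrics \eqref{metric}. Since $h(g)$ is the best constant in the $L^1$ Poincar\'e inequality
\[
h(g)\,\inf_{c\in\R}\int_{S^n}|u-c|\,dV_g\le\int_{S^n}|\nabla u|_g\,dV_g,
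\]
their theorem leads to the following question.\\ \\
{\bf Problem A.} Is $h(g)\le h_n$ for every metric of the form \eqref{metric}?\\

Cheeger's inequality $h^2\le4\lambda_1$ \cite{Cheeger} gives $h(g)\le2\sqrt n$, which exceeds $h_n$ by a factor tending to $\sqrt{2\pi}$. Papasoglu \cite{Papasoglu} gave a direct geometric proof of a non-sharp bound for $n=2$. Matei \cite{Matei} obtained conformal upper bounds for the first eigenvalue of the $p$-Laplacian when $1<p\le n$, and Problem A asks for the best constant at the endpoint $p=1$. To our knowledge this constant has not been determined in any dimension. The closest sharp result that we know is the solution of P\'olya's fence problem by Esposito, Ferone, Kawohl, Nitsch and Trombetti \cite{EFKNT}: the disc is the hardest convex planar set of given area to bisect.

\subsection{The Best Constant in High Dimensions}

Our main result answers Problem A for all but finitely many $n$.

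\begin{theorem}\label{main}
There is an integer $n_0$ such that, for $n\ge n_0$, every metric of the form \eqref{metric} satisfies
\[
h(g)\le h_n .
\]
Equality holds if and only if $g$ is round. Moreover, if $\int\rho\,x\,d\omega=0$, then
\begin{equation}\label{stability}
h(g)\le\Big(1-\frac{H}{10}\Big)h_n,\qquad\hbox{where}\quad H:=1-\int_{S^n}\rho^{\frac{n-1}{n}}d\omega\ge0 .
\end{equation}
\end{theorem}

By Kuiper's theorem \cite{Kuiper}, the inequality $h\,\Vol^{1/n}\le h_n|S^n|^{1/n}$ then holds on every closed, simply connected, locally conformally flat manifold of dimension $n\ge n_0$.

We have not computed $n_0$, and the value that our proof would give is very large. Problem A is {\it not} settled here for $2\le n<n_0$.

\subsection{Bisection near the Round Metric}

In the remaining dimensions we prove a local result. Its hypothesis involves only the $L^1$ norm of the density, so it allows long thin spikes and arbitrarily large curvature.

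\begin{theorem}\label{local}
For every $n\ge2$ there is $\delta_n>0$ with the following property. If $g$ is of the form \eqref{metric} and $\int|\rho-1|\,d\omega\le\delta_n$, then there is a Lipschitz domain $D$ with
\[
\Vol_g(D)=\frac12|S^n|\qquad\hbox{and}\qquad\Area_g(\partial D)\le|S^{n-1}|.
\]
The last inequality is strict unless $g$ is round. In particular $h(g)\le h_n$.
\end{theorem}

Let us describe the argument. As in Pu's proof of his systolic inequality \cite{Pu}, one may average over all equators. Their mean area is $(1-H)|S^{n-1}|$. However, an equator need not bisect the volume, and the denominator in the definition of $h$ penalizes the imbalance to first order. If $\rho=1+\epsilon Y$, where $Y$ is a spherical harmonic of degree three, then the average gains $\epsilon^2$ in area and loses $\epsilon$ in volume. A rearrangement inequality shows that in high dimensions this average does succeed when $H$ is not small.

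For small $H$ we use {\it lunes}, that is, regions bounded by two half-equators with a common edge. Each half-equator has exactly one partner with which it bounds half of the volume. We average over these pairs with a weight that is invariant under the exchange of partners and never exceeds $2$. The resulting error is a bilinear expression that can be estimated in $L^2$, however concentrated $\rho$ may be.

Section 2 collects the classical results that we use and treats hemispheres. In Section 3 we prove the estimate for lunes. Theorem \ref{main} is deduced in Section 4, and Theorem \ref{local} is proved in Section 5.

\section{Balanced Metrics and Hemispheres}

Integrals without a specified domain are taken over $S^n$. In Sections 2--4 the letter $C$ denotes absolute constants, which in particular do not depend on $n$.

We call $\rho$, or $g$, {\it balanced} if $\int\rho\,x\,d\omega=0$. We shall use the following three classical results.

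\begin{proposition}[\cite{Hersch}, \cite{LiYau}]\label{hersch}
For every metric \eqref{metric} there is a M\"obius transformation $\gamma$ such that $\gamma^*g$ is balanced.
\end{proposition}

\begin{proposition}[Baernstein and Taylor \cite{BT}]\label{riesz}
Let $k$ be a bounded nondecreasing function on $[-1,1]$, and let $0\le\rho\in L^1(S^n)$. Let $\rho^*$ be the nondecreasing function of $x_1$ that is equimeasurable with $\rho$. Then
\[
\iint\rho(x)\rho(y)k(x\cdot y)\,d\omega\,d\omega\le\iint\rho^*(x)\rho^*(y)k(x\cdot y)\,d\omega\,d\omega .
\]
\end{proposition}

\begin{proposition}[Nelson; see {\cite[Chapter 5]{Janson}}]\label{nelson}
If a polynomial $P(Z)$ in a standard Gaussian vector $Z$ belongs to the $m$-th Wiener chaos, then $\|P(Z)\|_j\le(j-1)^{m/2}\|P(Z)\|_2$ for $j\ge2$.
\end{proposition}

The area element that $g$ induces on a hypersurface is $f$ times the one induced by $g_0$, where $f=\rho^{(n-1)/n}$. Set
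\[
q=\frac{n-1}{n}\rho+\frac1n-f .
\]
By the arithmetic-geometric mean inequality $q\ge0$, with equality only where $\rho=1$. We have
\begin{equation}\label{split}
\int f\,d\omega=1-H,\qquad\int q\,d\omega=H,\qquad\rho-1=\frac{n}{n-1}\,(f-1+q).
\end{equation}
Thus $0\le H<1$, and $H=0$ only if $\rho\equiv1$. If $\rho$ is balanced, then $\int fx\,d\omega=-\int qx\,d\omega$, and hence
\begin{equation}\label{moment}
\Big|\int fx\,d\omega\Big|\le H .
\end{equation}
We also note that
\begin{equation}\label{hn}
h_n=n\int|x_1|\,d\omega\le\sqrt n .
\end{equation}

\subsection{The imbalance of a random hemisphere}

For $e\in S^n$ define
\[
t(e)=\int\rho(x)\,\sgn(x\cdot e)\,d\omega(x).
\]
The smaller of the two hemispheres bounded by $e^\perp$ has $g$-volume $\frac12|S^n|(1-|t(e)|)$. Therefore $\frac{h(g)}{h_n}(1-|t(e)|)$ is at most the mean value of $f$ on $S^n\cap e^\perp$. Integrating in $e$ gives
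\begin{equation}\label{hemi}
\frac{h(g)}{h_n}\Big(1-\int|t|\,d\omega\Big)\le1-H .
\end{equation}

\begin{proposition}\label{imbalance}
Let $\epsilon_n=2n^{-1/8}+n^{-1}+(2\sqrt n)^{1/n}-1$. If $\rho$ is balanced, then
\[
\int|t|\,d\omega\le\frac45H+\epsilon_n .
\]
\end{proposition}

{\bf Proof.} A random equator separates two points at angle $\vartheta$ with probability $\vartheta/\pi$. Hence
\begin{equation}\label{arcsin}
\int\sgn(x\cdot e)\,\sgn(y\cdot e)\,d\omega(e)=\frac2\pi\arcsin(x\cdot y).
\end{equation}
Let $k(u)=\frac2\pi(\arcsin u-u)$. This function is increasing, and
\[
|k(u)-k(u')|\le\sqrt{2|u-u'|},\qquad|k(u)|\le\Big(1-\frac2\pi\Big)|u|^3 .
\]
The second inequality holds because the Taylor series of $k$ starts with $u^3$ and has nonnegative coefficients. Since $\rho$ is balanced, the linear term in $k$ does not contribute to the first double integral below. By Proposition \ref{riesz},
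\[
\int t^2d\omega=\iint\rho(x)\rho(y)k(x\cdot y)\,d\omega\,d\omega\le\iint\rho^*(x)\rho^*(y)k(x\cdot y)\,d\omega\,d\omega .
\]
Write $x=(x_1,\sqrt{1-x_1^2}\,x')$, and likewise for $y$, so that $|x\cdot y-x_1y_1|\le|x'\cdot y'|$. Under the probability measure $\rho^*d\omega\otimes\rho^*d\omega$, the points $x'$ and $y'$ are independent and uniform on $S^{n-1}$. In particular $(x'\cdot y')^2$ has mean $1/n$. It follows that
\[
\int t^2d\omega\le\Big(1-\frac2\pi\Big)\Big(\int\rho^*|x_1|^3d\omega\Big)^2+\sqrt2\,n^{-1/4}.
\]
Let $r=\sqrt{1-x_1^2}$ and $m=\int\rho^*r\,d\omega\le1$. Then
\[
|x_1|^3=|x_1|(1+r)(1-r)\le\frac{3\sqrt3}{4}(1-r).
\]
As $\frac{3\sqrt3}{4}\sqrt{1-2/\pi}<\frac45$, we obtain
\begin{equation}\label{tm}
\int|t|\,d\omega\le\frac45(1-m)+2n^{-1/8}.
\end{equation}

It remains to compare $1-m$ with $H$. Polar coordinates and \eqref{hn} give $\int r^{1-n}d\omega=\frac\pi2h_n\le2\sqrt n$. By H\"older's inequality,
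\[
1-H=\int(\rho^*)^{\frac{n-1}n}d\omega\le m^{\frac{n-1}n}(2\sqrt n)^{\frac1n}\le m+\frac1n+(2\sqrt n)^{\frac1n}-1 .
\]
Inserting this in \eqref{tm} proves the proposition. \hfill$\Box$

\section{Bisection by Lunes}

Let $\F$ be the manifold of orthonormal pairs $(v,w)$ in $\R^{n+1}$, and let $\E$ denote integration with respect to its invariant probability measure $\mathbb P$. A pair $(v,w)$ determines the half-equator
\[
\Gamma(v,w)=\{x\in S^n:\ x\cdot w=0,\ x\cdot v\ge0\}.
\]
The circle acts on $\F$, preserving $\mathbb P$, by
\[
v_\theta=v\cos\theta+w\sin\theta,\qquad w_\theta=-v\sin\theta+w\cos\theta .
\]
A lune is the interior of the region swept out by $\Gamma(v_\theta,w_\theta)$, $0\le\theta\le\vartheta$, where $0<\vartheta<2\pi$. Define
\[
\beta(g)=\frac1{|S^{n-1}|}\min\Big\{\Area_g(\partial D):\ D\hbox{ is a lune and }\Vol_g(D)=\frac12|S^n|\Big\}.
\]
Clearly $h(g)\le\beta(g)h_n$. The purpose of this section is to prove the following estimate.

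\begin{theorem}\label{lune}
There are absolute constants $H_0,C_0>0$ such that, for every $n\ge2$ and every balanced metric with $H\le H_0$,
\[
\beta(g)\le1-H+C_0H\Big(\sqrt H+\frac1{\sqrt n}\Big).
\]
\end{theorem}

\subsection{An average over exact bisectors}

For a continuous function $\phi$ on $S^n$, define two functions on $\F$ by
\[
A\phi(v,w)=\frac{\int_{\Gamma(v,w)}\phi}{\int_{\Gamma(v,w)}1},\qquad S\phi(v,w)=\frac{\int_{\Gamma(v,w)}\phi(x)\,(x\cdot v)}{\int_{\Gamma(v,w)}x\cdot v},
\]
where the integrals are taken with respect to the area element of $g_0$. By invariance, $\E A\phi=\E S\phi=\int\phi\,d\omega$. Set
\[
a=Af,\qquad\alpha=a-(1-H),\qquad\sigma=S\rho>0 .
\]
Then $\E\alpha=0$, and $\Gamma(v,w)$ has $g$-area $\frac12|S^{n-1}|\,a(v,w)$. As $\theta$ varies, $\Gamma(v_\theta,w_\theta)$ moves with normal speed $x\cdot v_\theta$. So the lune $0<\theta<\vartheta$ has $g$-volume
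\[
\frac{|S^n|}{2\pi}\int_0^\vartheta\sigma(v_\theta,w_\theta)\,d\theta .
\]
In particular $\sigma$ has mean $1$ on each orbit. Let $\vartheta=\vartheta(v,w)\in(0,2\pi)$ be the unique number with
\begin{equation}\label{half}
\int_0^\vartheta\sigma(v_\theta,w_\theta)\,d\theta=\pi,
\end{equation}
and put $\tau(v,w)=(v_\vartheta,w_\vartheta)$. On each orbit, $\tau$ is the half-turn in the coordinate $\int\sigma\,d\theta$. Thus $\tau$ is a continuous involution of $\F$ that preserves the measure $\sigma\,d\mathbb P$, and
\begin{equation}\label{betamin}
\beta(g)=\min_{\F}\frac{a+a\circ\tau}{2}.
\end{equation}
Finally let
\[
\tilde\sigma=\sigma\circ\tau,\qquad b=\frac{\sigma-\tilde\sigma}{\sigma+\tilde\sigma}\in(-1,1).
\]

\begin{lemma}\label{average}
The measure $(1+b)\,d\mathbb P$ is invariant under $\tau$, and
\begin{equation}\label{key}
\beta(g)\le1-H+\frac{\E(\alpha b)}{1-\E b^2}.
\end{equation}
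Moreover,
\begin{equation}\label{bbound}
\E b^2\le128\,\|S(f-1)\|_{L^2(\F)}^2+32H .
\end{equation}
\end{lemma}

{\bf Proof.} The function $1+b$ is the product of $\sigma$ and the $\tau$-invariant function $2/(\sigma+\tilde\sigma)$. This gives the first assertion. Integrating \eqref{betamin} against this measure, we get
\[
\beta(g)\,\E(1+b)\le\E\big(a(1+b)\big)=(1-H)\,\E(1+b)+\E(\alpha b).
\]
Since $b\circ\tau=-b$, we have $\E\big(b(1+b)\big)=0$. So $\E(1+b)=1-\E b^2>0$, and \eqref{key} follows.

Next,
\[
b^2\le\frac{2(\sqrt\sigma-\sqrt{\tilde\sigma})^2}{\sigma+\tilde\sigma}\le2\sigma\big(\tilde\sigma^{-\frac12}-\sigma^{-\frac12}\big)^2\le4\sigma\Big[\big(\tilde\sigma^{-\frac12}-1\big)^2+\big(\sigma^{-\frac12}-1\big)^2\Big].
\]
The invariance of $\sigma\,d\mathbb P$ gives $\E b^2\le8\,\E(\sqrt\sigma-1)^2$. By \eqref{split}, $\sigma-1=s_1+s_2$, where
\[
s_1=\frac n{n-1}S(f-1),\qquad s_2=\frac n{n-1}Sq\ge0 .
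\]
Considering the cases $s_2\le|s_1|$ and $s_2>|s_1|$ separately, we find
\[
(\sqrt\sigma-1)^2\le\min\{(\sigma-1)^2,|\sigma-1|\}\le4s_1^2+2s_2 .
\]
Now \eqref{bbound} follows from $\E Sq=H$ and $n/(n-1)\le2$. \hfill$\Box$

\subsection{Smoothing by half-equators}

In this subsection $T$ stands for either $A$ or $S$, and $j'$ is the exponent conjugate to $j$. We first compute the kernel of $T^*T$.

Let $\omega_w$ be the uniform probability measure on $S^n\cap w^\perp$, and let $c_n$ be the mean of $|x_1|$ on $S^{n-1}$. Comparison with a Gaussian vector in $\R^n$ shows that $nc_n^2\ge2/\pi$. We have
\begin{equation}\label{Tform}
T\phi(v,w)=\int\phi(x)\,\kappa_T(x\cdot v)\,d\omega_w(x),
\end{equation}
where $\kappa_A(u)=1+\sgn\,u$ and $\kappa_S(u)=(|u|+u)/c_n$. Fix $w$ and $x,y\in S^n\cap w^\perp$, and let $u=x\cdot y$. By \eqref{arcsin} and the corresponding Gaussian formula for absolute values, the mean of $\kappa_T(x\cdot v)\kappa_T(y\cdot v)$ over $v\in S^n\cap w^\perp$ is
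\[
L_A(u)=1+\frac2\pi\arcsin u,\qquad L_S(u)=\frac1{nc_n^2}\Big[u+\frac2\pi\big(\sqrt{1-u^2}+u\arcsin u\big)\Big].
\]
The inner product of two independent uniform points has density proportional to $(1-u^2)^{(n-3)/2}$ on $S^{n-1}$, and to $(1-u^2)^{(n-2)/2}$ on $S^n$. So the mean of $\omega_w\otimes\omega_w$ over $w$ has density $d_n(1-u^2)^{-1/2}$ with respect to $\omega\otimes\omega$, where $0<d_n\le1$. Therefore
\begin{equation}\label{kernel}
\|T\phi\|^2_{L^2(\F)}=\iint\phi(x)\phi(y)K(x\cdot y)\,d\omega\,d\omega,\qquad K(u)=\frac{d_nL_T(u)}{\sqrt{1-u^2}}.
\end{equation}
Up to a constant factor in $(0,\pi/2]$, the function $K$ does not depend on $n$. Its Taylor series $\sum k_mu^m$ has nonnegative coefficients, and $k_0,\dots,k_3\le C$. The remainder $R(u)=\sum_{m\ge4}k_mu^m$ satisfies
\begin{equation}\label{Rbound}
|R(u)|\le Cu^4(1-u^2)^{-1/2}.
\end{equation}
Let $M_m(\phi)=\int\phi\,x^{\otimes m}d\omega$, and measure tensors in the Hilbert--Schmidt norm. If $\int\phi\,d\omega=0$, then \eqref{kernel} becomes
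\begin{equation}\label{seminorm}
\|T\phi\|^2_{L^2(\F)}=k_1|M_1(\phi)|^2+N(\phi)^2,\qquad N(\phi)^2:=\sum_{m\ge2}k_m|M_m(\phi)|^2 .
\end{equation}
Termwise integration is justified because $K(|x\cdot y|)$ is integrable.

\begin{lemma}\label{Nbound}
If $\int\phi\,d\omega=0$ and $2\le j\le n$, then
\[
N(\phi)\le\frac{Cj}{n}\,\|\phi\|_{L^{j'}(\omega)}.
\]
\end{lemma}

{\bf Proof.} Let $Z$ be a standard Gaussian vector in $\R^{n+1}$. Since $|Z|$ and $Z/|Z|$ are independent, every homogeneous polynomial $P$ of degree $m\ge2$ satisfies
\[
\|P\|_{L^j(\omega)}\le(n+1)^{-m/2}\|P(Z)\|_j .
\]
For $m=2,3$ we may assume that $M_m(\phi)\ne0$. Let $B=M_m(\phi)/|M_m(\phi)|$ and $P(x)=\langle B,x^{\otimes m}\rangle$. Then
\[
|M_m(\phi)|=\int\phi P\,d\omega\le\|\phi\|_{L^{j'}(\omega)}\|P\|_{L^j(\omega)}.
\]
If $m=2$, then $B$ is trace-free. So $P(Z)$ lies in the second chaos and has $L^2$ norm $\sqrt2$, and Proposition \ref{nelson} gives $\|P\|_{L^j(\omega)}\le\sqrt2\,j/n$.

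If $m=3$, define $\xi\in\R^{n+1}$ by $\xi_i=\sum_kB_{ikk}$, so that $|\xi|^2\le n+1$. Then $P(Z)-3\xi\cdot Z$ lies in the third chaos and has $L^2$ norm $\sqrt6$. Hence
\[
\|P\|_{L^j(\omega)}\le\frac{\sqrt6\,j^{3/2}+3\sqrt{j(n+1)}}{(n+1)^{3/2}}\le\frac{6j}{n}.
\]

For the terms with $m\ge4$ we use Young's convolution inequality on $SO(n+1)$:
\begin{equation}\label{young}
\Big|\iint\phi(x)\phi(y)R(x\cdot y)\,d\omega\,d\omega\Big|\le\|R(x_1)\|_{L^{j/2}(\omega)}\|\phi\|^2_{L^{j'}(\omega)}.
\end{equation}
By H\"older's inequality and $j\le n$,
\[
\int|x_1|^{2j}(1-x_1^2)^{-\frac j4}d\omega\le\Big(\int|x_1|^{6j}d\omega\Big)^{\frac13}\Big(\int(1-x_1^2)^{-\frac{3n}8}d\omega\Big)^{\frac23}.
\]
The first factor is at most $(6j/n)^j$, again by comparison with $Z$. The last integral is the quotient of beta functions $\mathrm B(\frac12,\frac n8)/\mathrm B(\frac12,\frac n2)$, which is finite and tends to $2$ as $n\to\infty$. In view of \eqref{Rbound} we get $\|R(x_1)\|_{L^{j/2}(\omega)}\le C(j/n)^2$. The lemma follows. \hfill$\Box$

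\begin{lemma}\label{smooth}
If $\rho$ is balanced, then for $T=A$ and $T=S$,
\[
\|Tf-(1-H)\|_{L^2(\F)}\le C\Big(H+\sqrt{\frac Hn}\Big).
\]
\end{lemma}

{\bf Proof.} Let $\phi_0=f-(1-H)$. By \eqref{moment} and \eqref{seminorm} it suffices to estimate $N(\phi_0)$, and we may assume that $N(\phi_0)>0$. Define
\[
\Psi(x)=\frac1{N(\phi_0)}\int\big(K(x\cdot y)-k_0-k_1\,x\cdot y\big)\phi_0(y)\,d\omega(y).
\]
This function is bounded and has mean zero, and $\int f\Psi\,d\omega=N(\phi_0)$. By the Cauchy--Schwarz inequality for the seminorm $N$, every continuous $\phi$ satisfies
\[
\Big|\int\phi\Psi\,d\omega\Big|\le N\Big(\phi-\int\phi\,d\omega\Big).
\]
Lemma \ref{Nbound} and duality give an absolute constant $C_1$ such that
\[
\|\Psi\|_{L^j(\omega)}\le\frac{C_1j}{n},\qquad2\le j\le n .
\]
For every real $z$, Young's inequality gives
\[
f\cdot(1+z)\le\frac{n-1}n\rho+\frac1n(1+z)_+^n\le\frac{n-1}n\rho+\frac1n+z+\frac1n\sum_{j=2}^n\binom nj|z|^j .
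\]
Take $z=\lambda\Psi$ with $0<\lambda\le\lambda_0:=1/(2eC_1)$ and integrate. Since $\binom nj\le(en/j)^j$,
\[
1-H+\lambda N(\phi_0)\le1+\frac1n\sum_{j=2}^n(eC_1\lambda)^j\le1+\frac{2(eC_1\lambda)^2}{n}.
\]
Thus $N(\phi_0)\le H/\lambda+C\lambda/n$. We conclude by choosing $\lambda=\min\{\lambda_0,\sqrt{nH}\}$. \hfill$\Box$\\

{\bf Proof of Theorem \ref{lune}.} Lemma \ref{smooth} with $T=S$ gives $\|S(f-1)\|^2_{L^2(\F)}\le CH$. By \eqref{bbound},
\begin{equation}\label{bH}
\E b^2\le CH .
\end{equation}
Choose $H_0$ so that the right-hand side is at most $\frac12$ when $H\le H_0$. Lemma \ref{smooth} with $T=A$ and the Cauchy--Schwarz inequality give
\[
|\E(\alpha b)|\le CH\Big(\sqrt H+\frac1{\sqrt n}\Big).
\]
The theorem now follows from \eqref{key}. \hfill$\Box$

\section{The Cheeger Constant in High Dimensions}

The range of $H$ covered by lunes does not shrink as $n$ grows, while the range not covered by hemispheres shrinks to a point. We now combine the two estimates.\\

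{\bf Proof of Theorem \ref{main}.} Fix $H_1\in(0,H_0]$ with $C_0\sqrt{H_1}\le\frac14$. Since $\epsilon_n\to0$, there is $n_0$ such that
\[
\frac{C_0}{\sqrt n}\le\frac14\qquad\hbox{and}\qquad\epsilon_n\le\frac{H_1}{10}\qquad\hbox{for all }n\ge n_0 .
\]
Let $n\ge n_0$, and suppose first that $g$ is balanced.

If $H\le H_1$, then Theorem \ref{lune} gives
\[
\frac{h(g)}{h_n}\le\beta(g)\le1-\frac H2 .
\]
If $H>H_1$, then Proposition \ref{imbalance} gives $\int|t|\,d\omega\le\frac9{10}H<1$. By \eqref{hemi},
\[
\frac{h(g)}{h_n}\le\frac{1-H}{1-\frac9{10}H}\le1-\frac H{10}.
\]
This proves \eqref{stability}.

For a general $g$, choose $\gamma$ as in Proposition \ref{hersch}. Then $h(g)=h(\gamma^*g)\le h_n$. If equality holds, then $H=0$ for $\gamma^*g$, so $\gamma^*g=g_0$ and $g$ is round. Conversely, every round metric is isometric to $g_0$. \hfill$\Box$

\section{Bisection near the Round Metric}

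In this section the dimension $n\ge2$ is fixed, and constants may depend on it. We compute the leading part of the error term in \eqref{key} as $H\to0$. We begin with the linearized problem.

\begin{lemma}\label{linear}
If $\phi\in L^2(S^n)$ is odd and orthogonal to the linear functions, then
\[
\E(A\phi\cdot S\phi)\le\frac{3}{n^2(n+2)}\int\phi^2d\omega .
\]
\end{lemma}

{\bf Proof.} The operators $A$ and $S$ are contractions from $L^2(S^n)$ to $L^2(\F)$. So we may assume that $\phi=\sum\phi_l$ is a finite sum of spherical harmonics of odd degrees $l\ge3$. Only the odd parts of $\kappa_A$ and $\kappa_S$ contribute to \eqref{Tform}. For $x,y\in S^n\cap w^\perp$, the mean of $\sgn(x\cdot v)\,(y\cdot v)$ over $v$ is $c_n\,x\cdot y$. Hence
\[
\E(A\phi\cdot S\phi)=\int\Big|\int\phi(x)\,x\,d\omega_w(x)\Big|^2d\omega(w).
\]
Let $t_\phi(w)=\int\phi(x)\,\sgn(x\cdot w)\,d\omega(x)$. Differentiating along the sphere, we find
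\[
\nabla t_\phi(w)=h_n\int\phi(x)\,x\,d\omega_w(x).
\]
By the Funk--Hecke formula (see \cite[Chapter 3]{Groemer}), $t_\phi=\sum t_l\phi_l$, where
\[
t_1=\frac{h_n}{n},\qquad t_{l+2}=-\frac{l}{l+n+1}\,t_l\quad\hbox{for odd }l .
\]
Therefore $\E(A\phi\cdot S\phi)=\sum\mu_l\int\phi_l^2d\omega$ with $\mu_l=l(l+n-1)t_l^2/h_n^2$. It remains to observe that
\[
\mu_3=\frac3{n^2(n+2)},\qquad\frac{\mu_{l+2}}{\mu_l}=\frac{l(l+2)}{(l+n-1)(l+n+1)}<1 .
\]
\hfill$\Box$

\begin{proposition}\label{small}
For every $n\ge2$ there is $H_n^*>0$ such that every balanced metric with $H\le H^*_n$ satisfies $\beta(g)\le1-H/5$.
\end{proposition}

{\bf Proof.} The case $H=0$ is trivial. Let $\rho_i$ be balanced densities whose deficits, denoted by $H_i$ in this proof, are positive and tend to $0$. We attach the index $i$ to all the objects of Section 3. By \eqref{key} and \eqref{bH} it suffices to show that, along a subsequence,
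\begin{equation}\label{claim}
\lim_{i\to\infty}\frac{\E(\alpha_ib_i)}{H_i}\le\frac6{n(n+2)},
\end{equation}
since the right-hand side is at most $\frac34<\frac45$.

Let $p=n/(n-1)\in(1,2]$ and $\phi_i=(f_i-1)/\sqrt{H_i}$. We have $q_i=Q(f_i)$, where $Q(s)=s^p/p+1/n-s$. This function satisfies
\[
Q(1)=Q'(1)=0,\qquad Q''(1)=\frac1{n-1},\qquad Q(s)\ge c\min\{|s-1|^2,|s-1|^p\}
\]
for $s\ge0$. Since $\int Q(f_i)\,d\omega=H_i$, the sequence $\phi_i$ is bounded in $L^p$, and we may assume that it converges weakly to some $\phi$. For every $\epsilon>0$ the measure of $\{|f_i-1|>\epsilon\}$ tends to zero. So the functions $\phi_i\chi_{\{|f_i-1|\le\epsilon\}}$ have the same weak limit. Using weak lower semicontinuity, and then letting $\epsilon\to0$, we obtain
\begin{equation}\label{phinorm}
\int\phi^2d\omega\le2(n-1).
\end{equation}
By \eqref{split} and \eqref{moment}, $\phi$ is orthogonal to the constants and to the linear functions.

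The kernel in \eqref{kernel} satisfies $K(x_1)\in L^{n/2}(\omega)$. Apply \eqref{young} with $j=n$ and with $K$ in place of $R$. This shows that $A$ and $S$ extend to bounded operators from $L^p(S^n)$ to $L^2(\F)$. Approximating $K(x_1)$ in $L^{n/2}(\omega)$ by continuous functions of $x_1$, we see that these operators are compact. Together with \eqref{split} and $\E Sq_i=H_i$, this gives
\begin{equation}\label{conv}
\frac{\alpha_i}{\sqrt{H_i}}\to A\phi\quad\hbox{in }L^2(\F),\qquad\frac{\sigma_i-1}{\sqrt{H_i}}\to pS\phi\quad\hbox{in }L^1(\F).
\end{equation}
By \eqref{bH} we may also assume that $b_i/\sqrt{H_i}$ converges weakly in $L^2(\F)$ to a function $b_\infty$.

We now identify $b_\infty$. Let $\iota(v,w)=(-v,-w)$, which is the rotation by $\pi$. By \eqref{half},
\[
\E|\vartheta_i-\pi|\le2\pi\,\E|\sigma_i-1|\to0 .
\]
Hence, for every continuous function $\zeta$ on $\F$, the bounded sequence $\zeta\circ\tau_i$ converges in measure to $\zeta\circ\iota$. The measures $\sigma_i\,d\mathbb P$ and $(1+b_i)\,d\mathbb P$ are invariant under $\tau_i$, and $b_i\circ\tau_i=-b_i$. Therefore
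\[
\E\big[(\zeta-\zeta\circ\tau_i)(1+b_i-\sigma_i)\big]=0,\qquad\E\big[(\zeta+\zeta\circ\tau_i)\,b_i(1+b_i)\big]=0 .
\]
Divide both identities by $\sqrt{H_i}$. The sequences $b_i/\sqrt{H_i}$ and $(\sigma_i-1)/\sqrt{H_i}$ are uniformly integrable, and $\E b_i^2/\sqrt{H_i}\to0$. So we can pass to the limit and obtain
\[
\E\big[(\zeta-\zeta\circ\iota)(b_\infty-pS\phi)\big]=0,\qquad\E\big[(\zeta+\zeta\circ\iota)\,b_\infty\big]=0 .
\]
Thus $b_\infty$ is odd under $\iota$, while $b_\infty-pS\phi$ is even. The operators $A$ and $S$ take even and odd functions on $S^n$ to functions of the same parity under $\iota$. It follows that $b_\infty=pS\phi_{\rm o}$, where $\phi_{\rm o}$ is the odd part of $\phi$.

Finally, \eqref{conv}, Lemma \ref{linear} and \eqref{phinorm} give
\[
\lim_{i\to\infty}\frac{\E(\alpha_ib_i)}{H_i}=p\,\E(A\phi_{\rm o}\cdot S\phi_{\rm o})\le\frac n{n-1}\cdot\frac3{n^2(n+2)}\cdot2(n-1),
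\]
which is \eqref{claim}. \hfill$\Box$\\

{\bf Proof of Theorem \ref{local}.} Let $\delta=\int|\rho-1|\,d\omega$, and choose $\gamma$ as in Proposition \ref{hersch}. Let $\hat\rho$ be the density of $\gamma^*g$, and let $J_z$, as in \eqref{Jz}, be the density of $\gamma^*g_0$. A change of variables gives $\int|\hat\rho-J_z|\,d\omega=\delta$. Since $\hat\rho$ is balanced,
\[
\Big|\int J_z\,x\,d\omega\Big|\le\delta .
\]
The left-hand side is a continuous function of $|z|$. It is positive for $z\ne0$, because $J_z$ is then a strictly increasing function of $x\cdot z$, and it tends to $1$ as $|z|\to1$. So $z\to0$ as $\delta\to0$. The deficit $H$ of $\hat\rho$ therefore satisfies
\[
H\le\int|\hat\rho-1|\,d\omega\le\delta+\int|J_z-1|\,d\omega\le H_n^*
\]
if $\delta\le\delta_n$ and $\delta_n$ is small enough.

By Proposition \ref{small} there is a lune $D'$ that has half of the volume for $\gamma^*g$ and boundary area at most $(1-H/5)|S^{n-1}|$. Then $D=\gamma(D')$ has the required properties for $g$. If $g$ is not round, then $H>0$ and the inequality is strict. \hfill$\Box$

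\end{document}
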